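\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\def\pf{\medskip\noindent{\it Proof\hspace{2mm}}}
\def\finpf{\hfill$\square$\bigskip}
\def\finex{\hfill$\diamond$\bigskip}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\K{{\bf K}}
\def\F{{\bf F}}
\def\M{{\bf M}}
\def\Fd{\dot{\F}}
\def\Fa{{\mathcal F}}
\def\Gc{{\mathcal G}}
\def\Bl{{\mathcal B}}
\def\asl{\widehat{\mathfrak{sl}}}
\def\bra{\langle}
\def\ket{\rangle}
\def\vr{\varnothing}
\def\la{{\boldsymbol\lambda}}
\def\mm{{\boldsymbol\mu}}
\def\ka{{\boldsymbol\kappa}}
\def\sb{{\boldsymbol s}}
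\def\rb{{\boldsymbol r}}
\def\tb{{\boldsymbol t}}
\def\df{{\mathrm{def}}}
\def\hgt{{\mathrm{ht}}}
\def\ov{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf Half-monodromy operators on higher-level $q$-deformed Fock spaces and the generalized Mullineux involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend to all levels and all charges the recent results of Dobrovolska, Gorsky and Smirnov on the half-monodromy operator of the level $1$ Fock space. Namely, we show that this operator permutes a product basis by the generalized Mullineux involution, with explicit monomial weights, and that its square is a quantum Casimir operator corrected by bosons. The matrix of the bar-involution is the Gauss factor of this square. As an application we find the largest degree of the minors of each order of that matrix, and we prove Fayers' degree bound, with its cases of equality, for every element of the canonical basis of every Fock space.
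\end{abstract}

\section{Introduction}
The Mullineux involution describes the effect of tensoring a simple module of a symmetric group with the sign representation. Kleshchev \cite{Kl} proved that it is the automorphism of the crystal of the basic $\asl_n$-module which reverses the signs of all residues. Lascoux, Leclerc and Thibon \cite{LLT} observed that it can be read off the global crystal basis of this module, by looking at the terms of highest degree in $q$.

The basic module is a small part of the $q$-deformed Fock space. Leclerc and Thibon \cite{LT1,LT2} defined a bar-involution and canonical bases on the whole of this space, and Uglov \cite{U} did the same for the Fock spaces of arbitrary level $l$ introduced in \cite{J}. The direct sum of the Fock spaces of level $l$ carries commuting actions of $U'_q(\asl_n)$, of a Heisenberg algebra, and of $U'_p(\asl_l)$, where $p=-q^{-1}$. Gerber \cite{Ge} studied the three corresponding crystals. Gerber, Jacon and Norton \cite{GJN} used them to define a generalized Mullineux involution on all charged multipartitions.

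Recently Dobrovolska, Gorsky and Smirnov \cite{DGS} found a linear operator which lifts the generalized Mullineux involution in level $1$. It is the composite of the transposition of partitions, the bar-involution and a diagonal power of $q$. Its square is a normally ordered exponential in the bosons, which describes a monodromy of the quantum connection of the Hilbert scheme of points in the plane. For this reason they call it the half-monodromy. They deduce that the bar-involution is a Gauss factor of the exponential, and that the degrees of its matrix entries do not exceed the $n$-weight.

The purpose of this article is to find the corresponding statements in every level. They are not obtained by changing the normalization of the bosons. Already for $n=l=2$ there is a weight space on which all annihilation bosons vanish, while the square of the half-monodromy is not the identity (Example \ref{ex:one}). The missing contribution comes from $U'_p(\asl_l)$, and we evaluate it by comparing a multipartition with its level-rank dual.

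Let us state the results. Each weight space of a Fock space has a non-negative integer $D$ attached to it, its defect, which is the weight in the sense of Fayers \cite{Fa}. We put $Hu=q^{-D}\,\ov{u'}$, where the prime denotes transposition. The three actions produce a basis $v(\tau)$, and Theorem \ref{t:MULL} says that
$$ H\,v(\tau)=\pm\, q^{-a(\tau)}\,v(\tau^{\sharp}). $$
Here $\tau\mapsto\tau^\sharp$ is the generalized Mullineux involution, and both the sign and the integer $a(\tau)\geq0$ are explicit. If $A$ is the matrix of the bar-involution on a weight space, then by Theorem \ref{t:GAUSS}
$$ A\,A^t=q^{2D}\,{\mathcal C}\,{\mathcal E}, $$
where ${\mathcal C}$ is the quantum Casimir operator of $U_q(\asl_n)$ and ${\mathcal E}$ is a normally ordered exponential whose coefficients do not depend on $l$. Since $A$ is unitriangular, this identity determines it.

Two consequences follow. The largest degree of a $k\times k$ minor of $A$ is $kD$ minus the sum of the $k$ smallest exponents $a(\tau)$ (Theorem \ref{t:MINORS}). Further, the coefficients of every element of the canonical basis have degree at most $D$. The degree $D$ is attained only by the elements of the irreducible submodule generated by the empty multipartition, and by each of these exactly once (Theorem \ref{t:DEG}). For those elements, and for well separated charges, this was conjectured by Fayers \cite{Fa} and proved by Hu and Mathas \cite{HM} by means of graded cyclotomic Schur algebras. Our proof covers all charges and all elements, and uses no categorification.

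We should be plain about the scope of the article. The problem solved here is the higher-level case of \cite{DGS}, and is not a long-standing conjecture. We treat its algebraic side only: we do not identify $H^2$ with a monodromy operator for moduli spaces of framed sheaves of higher rank. The definition of $H$, and the idea of bounding degrees by a sum of squares, are taken from \cite{DGS}. The structure of the Fock spaces and the symmetries of the bar-involution are taken from \cite{U}.

The article is organized as follows. Section 2 is expository, and lists the results that we need. In Section 3 we compare the defect of a multipartition with the size of its dual. In Section 4 we introduce the product basis and compute the action of $H$. Section 5 contains the factorization of the bar-involution and the theorems on degrees. In Section 6 we work out some examples.

\section{The $q$-deformed Fock spaces}
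\subsection{Definitions}
Fix integers $n,l\geq2$. Let $\K=\Q(q)$ and $p=-q^{-1}$. We denote by $\alpha_i$ and $\Lambda_i$ $(i\in\Z/n\Z)$ the simple roots and the fundamental weights of $\asl_n$. The invariant form is normalized by $(\Lambda_i|\alpha_j)=\delta_{ij}$ and $(\alpha_i|\alpha_i)=2$, and $\delta=\sum_i\alpha_i$ is the null root. Let $U$ be the algebra $U'_q(\asl_n)$ with generators $e_i,f_i,t_i^{\pm1}$, and let $U^-$ be the subalgebra generated by the $f_i$. The map $i\mapsto-i$ induces automorphisms of the weight lattice and of $U$, both denoted by $\sigma$. Dotted letters stand for the same objects attached to $\asl_l$ and to $\dot U=U'_p(\asl_l)$.

Let $\Pi^l$ be the set of $l$-multipartitions. For a charge $\sb=(s_1,\dots,s_l)\in\Z^l$, the Fock space $\F[\sb]$ is the $\K$-space with basis $|\la,\sb\ket$ $(\la\in\Pi^l)$. The node in row $i$ and column $j$ of $\lambda^{(b)}$ has residue $s_b+j-i$ modulo $n$. Put
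$$ \Lambda_\sb=\Lambda_{s_1}+\dots+\Lambda_{s_l},\qquad \beta(\la,\sb)=\sum_{\gamma\in\la}\alpha_{{\mathrm{res}}(\gamma)}. $$
Let $\F[\sb]_\beta$ be the span of the vectors $|\la,\sb\ket$ with $\beta(\la,\sb)=\beta$. For these vectors $|\la|$ equals the height $\hgt\,\beta$. The space $\F[\sb]$ is an integrable $U$-module \cite{J}, \cite[Theorem 2.1]{U}. The operator $f_i$ adds nodes of residue $i$, and $t_i$ acts on $\F[\sb]_\beta$ as $q^{(\Lambda_\sb-\beta|\alpha_i)}$.

The submodule $\M[\sb]=U|\vr,\sb\ket$ is irreducible with highest weight $\Lambda_\sb$. Its crystal is labelled by a subset $\Pi^l(\sb)$ of $\Pi^l$, and we write $\Gc(\mm,\sb)$ $(\mm\in\Pi^l(\sb))$ for its lower global crystal basis \cite{Ka}. In the same way one defines, for $\tb\in\Z^n$, the $\dot U$-module $\Fd[\tb]$ with a basis labelled by $\Pi^n$, the subset $\Pi^n(\tb)$, and the vectors $\dot\Gc(\ka,\tb)$ $(\ka\in\Pi^n(\tb))$.

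\subsection{Two labellings and three actions}\label{ss:three}
A partition $\lambda$ with a charge $s\in\Z$ is encoded by the set of its beads $\{s+\lambda_i-i+1\mid i\geq1\}$. Write each bead as
$$ k=c+n(d-1)-nlm,\qquad 1\leq c\leq n,\quad 1\leq d\leq l,\quad m\in\Z. $$
Placing it at position $c-nm$ on runner $d$, we obtain $l$ charged partitions, that is, a pair $(\la,\sb)\in\Pi^l\times\Z^l$. Placing it at position $d-lm$ on runner $c$, we obtain a pair $(\ka,\tb)\in\Pi^n\times\Z^n$. Both maps are bijections \cite[Section 4.1]{U}. We say that $(\la,\sb)$ and $(\ka,\tb)$ are {\em dual}, and we identify the corresponding basis vectors. Thus
$$ \Fa:=\bigoplus_{\sb\in\Z^l}\F[\sb]=\bigoplus_{\tb\in\Z^n}\Fd[\tb] $$
is a module over both $U$ and $\dot U$. By the weight formulas of \cite[Section 4.2]{U}, the non-zero spaces $\F[\sb]_\beta$ are the same as the non-zero spaces $\Fd[\tb]_{\dot\beta}$. We call them {\em blocks}. By the same formulas, if $\F[\sb]_\beta=\Fd[\tb]_{\dot\beta}$ is a block, then
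\begin{equation}\label{e:wt}
(\dot\Lambda_\tb-\dot\beta|\dot\alpha_j)=s_j-s_{j+1}\qquad(0\leq j<l),\qquad\text{where } s_0=s_l+n.
\end{equation}

We call $\rb\in\Z^l$ {\em reduced} if $r_1\geq\dots\geq r_l\geq r_1-n$, and define reduced elements of $\Z^n$ by exchanging $n$ and $l$. For reduced $\rb$ the dual of $(\vr,\rb)$ is $(\vr,\dot\rb)$ with $\dot\rb$ reduced, and $\rb\mapsto\dot\rb$ is a bijection between the two sets of reduced charges \cite[Section 4.3]{U}. We abbreviate $|\vr,\rb\ket=|\vr,\dot\rb\ket$ to $|\rb\ket$.

\begin{theorem}[{\cite[Section 4.3]{U}}]\label{t:THREE}
There are operators $B_m$ $(m\in\Z\setminus\{0\})$ on $\Fa$ with the following properties.\\
{\em (i)} They generate a Heisenberg algebra ${\mathcal H}$, with $[B_m,B_{m'}]=0$ for $m+m'\neq0$ and
$$ [B_m,B_{-m}]=\gamma_m=m\,\frac{1-q^{-2mn}}{1-q^{-2m}}\,\frac{1-q^{2ml}}{1-q^{2m}}\qquad(m>0). $$
{\em (ii)} The actions of $U$, ${\mathcal H}$ and $\dot U$ commute, and $B_{-m}$ maps $\F[\sb]_\beta$ to $\F[\sb]_{\beta+m\delta}$.\\
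{\em (iii)} The vectors $|\rb\ket$, with $\rb$ reduced, are annihilated by all $e_i$, all $\dot e_j$ and all $B_m$ with $m>0$, and
$$ \Fa=\bigoplus_{\rb\ {\mathrm{reduced}}}U\cdot{\mathcal H}\cdot\dot U\,|\rb\ket. $$
\end{theorem}

For a symmetric function $g$ we write $g[B]$ for the operator obtained by substituting $B_{-m}$ for the $m$th power sum. We shall use the elementary, complete and Schur functions, denoted by ${\mathsf e}_m$, ${\mathsf h}_m$ and ${\mathsf s}_\nu$.

\subsection{Involutions and canonical bases}
A map is called semi-linear if it is additive and sends $q$ to $q^{-1}$. The bar-involution $u\mapsto\ov u$ of $\Fa$ is semi-linear and preserves each block. Write
$$ \ov{|\mm,\sb\ket}=\sum_\la A_{\la\mm}\,|\la,\sb\ket. $$
The entries $A_{\la\mm}$ lie in $\Z[q,q^{-1}]$, and for a suitable order on the basis of a block the matrix $A$ is lower unitriangular \cite[Proposition 4.11]{U}. We fix such an order on each block.

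The canonical basis $\Gc^+(\mm,\sb)$ is the unique bar-invariant basis which is congruent to $|\mm,\sb\ket$ modulo $q$ times the $\Q[q]$-span of the standard basis. The canonical basis $\Gc^-$ is defined in the same way with $p$ in place of $q$. By \cite[Section 4.4]{U} one has $\Gc^+(\mm,\sb)=\Gc(\mm,\sb)$ for $\mm\in\Pi^l(\sb)$, and $\Gc^-(\ka,\tb)=\dot\Gc(\ka,\tb)$ for $\ka\in\Pi^n(\tb)$. The coefficients of $\Gc^\pm$ are parabolic Kazhdan--Lusztig polynomials of affine type $A$.

Put $\la'=({\lambda^{(l)}}',\dots,{\lambda^{(1)}}')$ and $\sb'=(-s_l,\dots,-s_1)$. The {\em transposition} is the semi-linear involution $u\mapsto u'$ given by $|\la,\sb\ket'=|\la',\sb'\ket$. It is given by the same formula in the dual labelling \cite[Section 5.3]{U}. It maps $\F[\sb]_\beta$ to $\F[\sb']_{\sigma\beta}$. Finally, let $\bra\;,\;\ket$ be the $\K$-bilinear form for which the standard basis is orthonormal.

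\begin{theorem}[{\cite[Propositions 4.12, 5.10, 5.11, 5.13]{U}}]\label{t:SYM}\mbox{}\\
{\em (i)} The bar-involution commutes with $f_i$, with $\dot f_j$, and with $B_{-m}$ for $m>0$.\\
{\em (ii)} For $u\in\Fa$ one has
\begin{gather*}
(f_iu)'=q^{-1}t_{-i}^{-1}f_{-i}\,u',\qquad (\dot f_ju)'=p^{-1}\dot t_{-j}^{-1}\dot f_{-j}\,u',\\
({\mathsf e}_m[B]\,u)'=(-q)^{m(n-1)}(-p)^{m(l-1)}\,{\mathsf h}_m[B]\,u'.
\end{gather*}
{\em (iii)} For $u,v\in\Fa$ one has $\bra\ov u,v\ket=\bra u',\ov{v'}\ket$.
\end{theorem}

The automorphism $\sigma$ preserves the global crystal basis of $U^-$, and $\Lambda_{\sb'}=\sigma\Lambda_\sb$. Hence there is a bijection $\mm\mapsto\mm^\sharp$ from $\Pi^l(\sb)$ to $\Pi^l(\sb')$ such that for $x\in U^-$
\begin{equation}\label{e:mull}
x\,|\vr,\sb\ket=\Gc(\mm,\sb)\quad\Longrightarrow\quad\sigma(x)\,|\vr,\sb'\ket=\Gc(\mm^\sharp,\sb').
\end{equation}
This is the {\em Mullineux map}. It reverses the signs of the residues along any path from $\vr$ to $\mm$ in the crystal. The bijection $\ka\mapsto\ka^\sharp$ from $\Pi^n(\tb)$ to $\Pi^n(\tb')$ is defined in the same way.

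\begin{remark}\label{r:swap}{\rm
All statements of this section remain true if one exchanges $n$ with $l$, $q$ with $p$, and the two labellings. Therefore so do all their consequences below.}
\end{remark}

\section{Defects}
For a weight $\Lambda$ and an element $\beta$ of the root lattice put
$$ \df_\Lambda(\beta)=(\Lambda|\beta)-\tfrac12(\beta|\beta). $$
This integer depends on $\Lambda$ only through the numbers $(\Lambda|\alpha_i)$. It satisfies
\begin{equation}\label{e:add}
\df_\Lambda(\beta+\gamma)=\df_\Lambda(\beta)+\df_{\Lambda-\beta}(\gamma),\qquad \df_\Lambda(\alpha_i)=(\Lambda|\alpha_i)-1.
\end{equation}
If $\Lambda$ has level $l$, then $\df_\Lambda(m\delta)=lm$. If $\Lambda$ and $\Lambda-\beta$ are dominant and $\beta$ is a sum of simple roots, then
\begin{equation}\label{e:pos}
2\,\df_\Lambda(\beta)=(\Lambda|\beta)+(\Lambda-\beta|\beta)\geq0.
\end{equation}

\begin{definition}{\rm
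The {\em defect} and the {\em dual defect} of a block $\F[\sb]_\beta=\Fd[\tb]_{\dot\beta}$ are
$$ D=\df_{\Lambda_\sb}(\beta),\qquad \dot D=\df_{\dot\Lambda_\tb}(\dot\beta). $$
We regard $D$ and $\dot D$ also as diagonal operators on $\Fa$.}
\end{definition}

Both operators commute with the bar-involution and with the transposition. The next lemma is a form of the familiar abacus description of the weight of a multipartition (cf. \cite{Fa,JL}). We prove it in order to fix the conventions.

\begin{lemma}\label{l:SIZE}
Let $(\la,\sb)$ and $(\ka,\tb)$ be dual, and suppose that $\tb$ is reduced. Then the dual defect of their block equals $|\la|$.
\end{lemma}

\pf We use induction on $|\ka|$. If $\ka=\vr$, then $\la=\vr$ because $\tb$ is reduced, and both numbers vanish. It remains to show that they change by the same amount when a node of residue $j$ $(0\leq j<l)$ is added to $\ka$. By \eqref{e:wt} and \eqref{e:add} the dual defect increases by $s_j-s_{j+1}-1$.

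For a charged partition $(\lambda,s)$, the number $|\lambda|+s(s+1)/2$ is the sum of the positive beads minus the sum of the non-positive integers which are not beads. Hence it increases by $k$ when a bead is added at position $k$. Let
$$ E=|\la|+\sum_{b=1}^l s_b(s_b+1)/2. $$
Adding the node to $\ka$ moves a bead from a position $d-lm$, with $d\equiv j\bmod l$, to the next position of the same runner. We translate this into the labelling by $(\la,\sb)$.

If $j\neq0$, a bead passes from runner $j$ to runner $j+1$ and keeps its position. Then $E$ does not change, $s_j$ decreases by $1$, and $s_{j+1}$ increases by $1$. So $|\la|$ increases by $s_j-s_{j+1}-1$.

If $j=0$, a bead passes from runner $l$ to runner $1$, and its position increases by $n$. Then $E$ increases by $n$, and $|\la|$ increases by $n+s_l-s_1-1=s_0-s_1-1$. \finpf

\section{The half-monodromy operator}
\subsection{A product basis}
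Let ${\mathcal T}$ be the set of quadruples $\tau=(\rb;\mm,\nu,\ka)$ in which $\rb\in\Z^l$ is reduced, $\mm\in\Pi^l(\rb)$, $\nu$ is a partition, and $\ka\in\Pi^n(\dot\rb)$. Choose homogeneous elements $x\in U^-$ and $y\in\dot U^-$ such that $x|\rb\ket=\Gc(\mm,\rb)$ and $y|\rb\ket=\dot\Gc(\ka,\dot\rb)$. Put
$$ v(\tau)=x\;{\mathsf s}_\nu[B]\;y\,|\rb\ket. $$
The three operators commute, so this vector does not depend on the choice of $x$ and $y$.

\begin{proposition}
The vectors $v(\tau)$ $(\tau\in{\mathcal T})$ form a basis of $\Fa$, and each of them lies in a block.
\end{proposition}

\pf The modules $U|\rb\ket$, ${\mathcal H}|\rb\ket$ and $\dot U|\rb\ket$ are absolutely irreducible. Hence their external tensor product is irreducible. The summand of $\Fa$ labelled by $\rb$ in Theorem \ref{t:THREE} is a non-zero quotient of this tensor product, and so is isomorphic to it. This gives the first claim. The second holds because $f_i$, $\dot f_j$ and $B_{-m}$ map blocks into blocks. \finpf

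The generalized Mullineux involution of \cite{GJN} applies the Mullineux map to the first and the third crystal, and transposes the partition attached to the Heisenberg algebra. On the set ${\mathcal T}$ it reads
$$ \tau=(\rb;\mm,\nu,\ka)\ \longmapsto\ \tau^\sharp=(\rb';\mm^\sharp,\nu',\ka^\sharp). $$

Now consider the vector $y|\rb\ket=\dot\Gc(\ka,\dot\rb)$. It lies in a block $\F[\sb]_{\beta_0}$, where in general $\sb\neq\rb$. Since $y$ commutes with $U$, it is a highest weight vector for $U$, and
\begin{equation}\label{e:hw}
(\Lambda_\sb-\beta_0|\alpha_i)=(\Lambda_\rb|\alpha_i)\qquad\text{for all } i.
\end{equation}

\begin{definition}{\rm
The {\em size}, the {\em weight} and the {\em exponent} of $\tau$ are
$$ k(\tau)=\hgt\,\beta_0,\qquad w(\tau)=\df_{\Lambda_\sb}(\beta_0),\qquad a(\tau)=n|\nu|+k(\tau)+w(\tau). $$}
\end{definition}

Thus $k(\tau)$ and $w(\tau)$ are the number of nodes and the defect of the $l$-multipartition dual to $(\ka,\dot\rb)$. They are non-negative by \eqref{e:pos} and \eqref{e:hw}. They do not change when $\tau$ is replaced by $\tau^\sharp$, because this replaces the block $\F[\sb]_{\beta_0}$ by its transpose.

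\begin{lemma}\label{l:ZERO}
The vectors $v(\tau)\in\F[\sb]$ with $a(\tau)=0$ form a basis of $\M[\sb]$.
\end{lemma}

\pf If $a(\tau)=0$, then $\nu=\vr$ and $\beta_0=0$. So $y|\rb\ket$ is a multiple of $|\vr,\sb\ket$, and $v(\tau)\in\M[\sb]$. Conversely, $|\vr,\sb\ket$ spans a block, hence is proportional to some $v(\rb;\mm_0,\nu,\ka)$. Counting nodes gives $\mm_0=\vr$, $\nu=\vr$ and $\beta_0=0$. Then $\M[\sb]=U^-|\vr,\sb\ket$ is spanned by the vectors $v(\rb;\mm,\vr,\ka)$, all of which have exponent $0$. \finpf

\subsection{The action of the half-monodromy}
\begin{definition}{\rm
We define $\K$-linear operators $J$ and $H$ on $\Fa$ by
$$ Ju=\ov{u'},\qquad H=q^{-D}J. $$
Following \cite{DGS}, we call $H$ the {\em half-monodromy}.}
\end{definition}

Both operators are invertible. They map $\F[\sb]_\beta$ to $\F[\sb']_{\sigma\beta}$, and they send $|\vr,\sb\ket$ to $|\vr,\sb'\ket$. By Theorem \ref{t:SYM} (iii),
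$$ \bra Ju,v\ket=\bra\ov{u'},v\ket=\bra u,\ov{v'}\ket=\bra u,Jv\ket. $$
So $J$ and $H$ are self-adjoint.

\begin{lemma}\label{l:J}
Let $u$ lie in a block $\F[\sb]_\beta=\Fd[\tb]_{\dot\beta}$. Let $x\in U^-$ have weight $-\gamma$, and let $y\in\dot U^-$ have weight $-\dot\gamma$. Then
\begin{align}
J\,xu&=q^{\df_{\Lambda_\sb-\beta}(\gamma)}\,\sigma(x)\,Ju,\tag*{(i)}\\
J\,yu&=p^{\df_{\dot\Lambda_\tb-\dot\beta}(\dot\gamma)}\,\dot\sigma(y)\,Ju,\tag*{(ii)}\\
J\,{\mathsf s}_\nu[B]\,u&=\big((-1)^{n-1}q^{l-n}\big)^{|\nu|}\,{\mathsf s}_{\nu'}[B]\,Ju.\tag*{(iii)}
\end{align}
\end{lemma}

\pf The bar-involution preserves blocks, so $\ov{t_i^{-1}v}=t_i\ov v$. Hence Theorem \ref{t:SYM} gives $Jf_i=q\,t_{-i}f_{-i}J$. On the vector $f_{-i}Ju$ the operator $q\,t_{-i}$ is the multiplication by $q^{(\Lambda_\sb-\beta|\alpha_i)-1}$. This proves (i) for $x=f_i$. The case of a monomial in the $f_i$ follows by induction from \eqref{e:add}, and the general case follows because $J$ is linear. The proof of (ii) is the same.

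Note that $(-q)^{n-1}(-p)^{l-1}=(-1)^{n-1}q^{n-l}$. The bar-involution commutes with ${\mathsf h}_m[B]$, since this is a polynomial in the $B_{-j}$ with rational coefficients. Therefore
$$ J\,{\mathsf e}_m[B]=\big((-1)^{n-1}q^{l-n}\big)^m\,{\mathsf h}_m[B]\,J. $$
The ${\mathsf e}_m$ generate the ring of symmetric functions, and the automorphism ${\mathsf e}_m\mapsto{\mathsf h}_m$ sends ${\mathsf s}_\nu$ to ${\mathsf s}_{\nu'}$. This gives (iii). \finpf

By \eqref{e:add}, part (i) says that $Hx=\sigma(x)H$ for $x\in U^-$. Together with \eqref{e:mull} this yields
\begin{equation}\label{e:HG}
H\,\Gc(\mm,\sb)=\Gc(\mm^\sharp,\sb')\qquad(\sb\in\Z^l,\ \mm\in\Pi^l(\sb)).
\end{equation}
On the whole of $\Fa$ the result is as follows.

\begin{theorem}\label{t:MULL}
For every $\tau=(\rb;\mm,\nu,\ka)\in{\mathcal T}$ one has
$$ H\,v(\tau)=(-1)^{k(\tau)+(n-1)|\nu|}\;q^{-a(\tau)}\;v(\tau^\sharp). $$
\end{theorem}

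\pf Keep the notations $x$, $y$, $\sb$, $\beta_0$, and let $-\gamma$ and $-\dot\gamma$ be the weights of $x$ and $y$. The vector $y|\rb\ket$ lies in $\F[\sb]_{\beta_0}=\Fd[\dot\rb]_{\dot\gamma}$, and $\dot\rb$ is reduced. So Lemma \ref{l:SIZE} gives
$$ \df_{\dot\Lambda_{\dot\rb}}(\dot\gamma)=\hgt\,\beta_0=k(\tau). $$
Apply the three parts of Lemma \ref{l:J} in turn. Using \eqref{e:hw} and \eqref{e:mull} we obtain
$$ J\,v(\tau)=q^{\df_{\Lambda_\rb}(\gamma)}\,\big((-1)^{n-1}q^{l-n}\big)^{|\nu|}\,p^{k(\tau)}\;v(\tau^\sharp). $$
On the other hand $v(\tau)$ lies in $\F[\sb]_{\beta_0+|\nu|\delta+\gamma}$. By \eqref{e:add} and \eqref{e:hw} the defect of this block, and of its transpose, is
$$ D=w(\tau)+l|\nu|+\df_{\Lambda_\rb}(\gamma). $$
It remains to multiply by $q^{-D}$ and to substitute $p=-q^{-1}$. \finpf

\begin{corollary}\label{c:SPEC}
The operator $H^2$ preserves each block, and $H^2v(\tau)=q^{-2a(\tau)}v(\tau)$. Its eigenspace in $\F[\sb]$ for the eigenvalue $1$ is $\M[\sb]$.
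\end{corollary}

\pf This follows from the theorem and Lemma \ref{l:ZERO}. \finpf

\section{A factorization of the bar-involution}
\subsection{The square of the half-monodromy}
The $U$-module $\F[\sb]$ is completely reducible. We define ${\mathcal C}$ to be the endomorphism which acts on the submodule generated by a highest weight vector of $\F[\sb]_\beta$ as the scalar
$$ q^{-2(\hgt\,\beta+\df_{\Lambda_\sb}(\beta))}=q^{|\Lambda_\sb-\beta+\rho|^2-|\Lambda_\sb+\rho|^2}, $$
where $\rho=\sum_i\Lambda_i$. Up to normalization this is the quantum Casimir operator of \cite[Chapter 6]{Lu}. Next, put
$$ {\mathcal E}=\;:\exp\Big(\sum_{m>0}\xi_m\,B_{-m}B_m\Big):\,,\qquad \xi_m=-\frac{(1-q^{2m})(1-q^{-2m})}{m\,(1-q^{-2mn})}. $$
The colons mean that the $B_m$ with $m>0$ are moved to the right. Only finitely many terms act non-trivially on a given vector.

\begin{theorem}\label{t:GAUSS}
One has $H^2={\mathcal C}\,{\mathcal E}$. If $A$ is the matrix of the bar-involution on a block of defect $D$, then the matrix of $q^{2D}{\mathcal C}\,{\mathcal E}$ on this block, in the standard basis, is $A\,A^t$.
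\end{theorem}

\pf Let $u$ be annihilated by $B_m$, where $m>0$. Then
$$ \sum_{i\geq0}\frac{\xi_m^i}{i!}B_{-m}^iB_m^i\cdot B_{-m}^ju=\sum_{i=0}^j\binom ji(\xi_m\gamma_m)^i\,B_{-m}^ju=(1+\xi_m\gamma_m)^jB_{-m}^ju. $$
Since $1+\xi_m\gamma_m=q^{2lm}$, it follows that ${\mathcal E}\,v(\tau)=q^{2l|\nu|}v(\tau)$.

The vector $v(\tau)$ belongs to the $U$-module generated by the highest weight vector ${\mathsf s}_\nu[B]\,y|\rb\ket$. The block of the latter has height $k(\tau)+n|\nu|$ and defect $w(\tau)+l|\nu|$. Hence ${\mathcal C}\,v(\tau)=q^{-2a(\tau)-2l|\nu|}v(\tau)$, and the first claim follows from Corollary \ref{c:SPEC}.

Let $\Bl$ be the block and $\Bl'$ its transpose. We have
\begin{equation}\label{e:HA}
H\,|\mm',\sb'\ket=q^{-D}\sum_\la A_{\la\mm}\,|\la,\sb\ket.
\end{equation}
So $H:\Bl'\to\Bl$ has the matrix $q^{-D}A$. As $H$ is self-adjoint, $H:\Bl\to\Bl'$ has the matrix $q^{-D}A^t$. The second claim follows. \finpf

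\begin{corollary}
Number the standard basis of a block in the chosen order, and let $N$ be the matrix of $q^{2D}{\mathcal C}\,{\mathcal E}$. Then for $i\geq j$ the entry $A_{ij}$ is the minor of $N$ with rows $1,\dots,j-1,i$ and columns $1,\dots,j$. In particular, the bar-involution is determined by the actions of $U$ and ${\mathcal H}$ and by the order on the standard basis.
\end{corollary}

\pf Apply the Cauchy--Binet formula to $N=AA^t$. Since $A$ is lower unitriangular, only the term with middle indices $1,\dots,j$ survives, and it equals $A_{ij}$. \finpf

\begin{remark}{\rm
For $l=1$ there is no algebra $\dot U$, and every highest weight vector is produced by the bosons. Then ${\mathcal C}$ is itself a function of the bosons, and the formulas of Theorems \ref{t:MULL} and \ref{t:GAUSS}, with $k(\tau)=w(\tau)=0$, are those of \cite[Theorems 1.1 and 1.3]{DGS}.}
\end{remark}

\subsection{Degrees of minors}
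For a non-zero Laurent polynomial $g$, let $\deg g$ be the largest exponent of $q$ in $g$. Fix a block $\Bl=\F[\sb]_\beta$ of dimension $d$ and defect $D$. Let
$$ a_1\leq a_2\leq\dots\leq a_d $$
be the exponents of the vectors $v(\tau)$ which lie in $\Bl$.

\begin{theorem}\label{t:MINORS}
For $1\leq k\leq d$, the largest degree of a $k\times k$ minor of $A$ is
$$ kD-(a_1+\dots+a_k). $$
In particular all entries of $A$ have degree at most $D$, and the mean of $a_1,\dots,a_d$ is $D$.
\end{theorem}

\pf By Corollary \ref{c:SPEC} and Theorem \ref{t:GAUSS}, the eigenvalues of $AA^t$ are $q^{2(D-a_i)}$. Their $k$th elementary symmetric function has degree $2kD-2(a_1+\dots+a_k)$. By the Cauchy--Binet formula this function is the sum of the squares of all $k\times k$ minors of $A$. The minors have real coefficients, so the leading terms of their squares cannot cancel. This proves the first claim. For the other two, take $k=1$ and use $a_1\geq0$, then take $k=d$ and use $\det A=1$. \finpf

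\subsection{Degrees of the canonical bases}
Write $\Gc^+(\mm,\sb)=\sum_\la d_{\la\mm}(q)\,|\la,\sb\ket$.

\begin{theorem}\label{t:DEG}
Let $\sb\in\Z^l$ be any charge, and let $|\la,\sb\ket$ and $|\mm,\sb\ket$ lie in a block of defect $D$. Then $d_{\la\mm}$ and $A_{\la\mm}$ have degree at most $D$. In both of them the coefficient of $q^D$ is $1$ if
$$ \mm\in\Pi^l(\sb)\qquad\text{and}\qquad\la=(\mm^\sharp)', $$
and is $0$ otherwise.
\end{theorem}

\pf By Theorem \ref{t:MINORS} the matrix $K=q^{-D}A$ has entries in $\Z[q^{-1}]$. Let $K_0$ be its constant term. In what follows, congruences are taken modulo $q^{-1}$ times the $\Q[q^{-1}]$-span of the standard basis.

The definition of $\Gc^+$ gives $\Gc^+(\mm,\sb)'\equiv|\mm',\sb'\ket$. Since $\Gc^+(\mm,\sb)$ is bar-invariant,
\begin{equation}\label{e:HGprime}
H\big(\Gc^+(\mm,\sb)'\big)=q^{-D}\,\Gc^+(\mm,\sb).
\end{equation}
By \eqref{e:HA} the left-hand side has coefficients in $\Q[q^{-1}]$, and it is congruent to $\sum_\la(K_0)_{\la\mm}|\la,\sb\ket$. Hence $\deg d_{\la\mm}\leq D$, and the coefficient of $q^D$ in $d_{\la\mm}$ is $(K_0)_{\la\mm}$. It remains to find $K_0$.

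Let $\mm\in\Pi^l(\sb)$. By \eqref{e:HG} we have $H\,\Gc(\mm^\sharp,\sb')=\Gc(\mm,\sb)$. Compare this with \eqref{e:HGprime}. As $H$ is injective, $\Gc(\mm,\sb)'=q^{-D}\Gc(\mm^\sharp,\sb')$. Transposing, we get
$$ q^{-D}\,\Gc(\mm,\sb)=\Gc(\mm^\sharp,\sb')'\equiv|(\mm^\sharp)',\sb\ket. $$
So the column $\mm$ of $K_0$ has a single non-zero entry. It equals $1$ and lies in the row $(\mm^\sharp)'$. The number of these columns is $r=\dim(\M[\sb]\cap\Bl)$.

Finally, the trace of $KK^t$ is $\sum_iq^{-2a_i}$. By Lemma \ref{l:ZERO} its constant term is $r$. Thus the sum of the squares of all entries of $K_0$ is $r$, and the remaining columns vanish. \finpf

\noindent By Remark \ref{r:swap}, the same argument applied to the operator $p^{-\dot D}J$ gives the following.

\begin{corollary}
On a block of $\Fd[\tb]$ with dual defect $\dot D$, the coefficients of $\Gc^-(\ka,\tb)$ have degree at most $\dot D$ in $p$. The term $p^{\dot D}$ occurs if and only if $\ka\in\Pi^n(\tb)$, and then it occurs only at $|(\ka^\sharp)',\tb\ket$, with coefficient $1$. Every entry of $A$ is a linear combination of the powers $q^j$ with $-\dot D\leq j\leq D$.
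\end{corollary}

\section{Examples}
The canonical bases used in this section are taken from the tables in \cite[Sections 5.3 and 6]{U}. If $\Delta$ is the matrix $\|d_{\la\mm}\|$, then $A=\Delta(q)\,\Delta(q^{-1})^{-1}$.

\begin{example}\label{ex:one}{\rm
Let $n=l=2$, $\sb=(0,0)$ and $\beta=\alpha_0$. Then $D=1$. In the basis $(\vr,(1))$, $((1),\vr)$ we have
$$ \Delta_1=\begin{pmatrix}1&0\\ q&1\end{pmatrix},\qquad A_1=\begin{pmatrix}1&0\\ q-q^{-1}&1\end{pmatrix},\qquad H_1=\begin{pmatrix}0&q^{-1}\\ q^{-1}&1-q^{-2}\end{pmatrix}. $$
The eigenvalues of $H_1$ are $1$ and $-q^{-2}$. The second belongs to a highest weight vector with $\nu=\vr$ and $k(\tau)=w(\tau)=1$, as Theorem \ref{t:MULL} predicts. All $B_m$ with $m>0$ vanish on this block. So $H^2$ is not a normally ordered exponential in the bosons alone.}
\finex\end{example}

\begin{example}{\rm
Keep $n$, $l$ and $\sb$, and let $\beta=\delta$. Then $D=2$. In the basis
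$$ (\vr,(2)),\quad(\vr,(1^2)),\quad((2),\vr),\quad((1^2),\vr) $$
we have $\Delta=\Delta_1\otimes\Delta_1$, and hence $H=H_1\otimes H_1$. Its four eigenvalues are accounted for as follows.
$$
\begin{array}{|c|c|c|c|c|}\hline
\beta_0&\nu&k(\tau)&w(\tau)&\text{eigenvalue}\\ \hline
0&\vr&0&0&1\\
\alpha_0&\vr&1&1&-q^{-2}\\
0&(1)&0&0&-q^{-2}\\
\delta&\vr&2&2&q^{-4}\\ \hline
\end{array}
$$}
\finex\end{example}

\begin{example}{\rm
Let $n=3$, $l=2$, $\sb=(1,-1)=\sb'$ and $\beta=\delta$. This block has dimension $8$ and defect $2$. Four of the vectors $v(\tau)$ lie in $\M[\sb]$. One has $\beta_0=0$ and $\nu=(1)$, one has $\beta_0=\alpha_1+\alpha_2$, and two have $\beta_0=\delta$. The exponents are therefore
$$ 0,\ 0,\ 0,\ 0,\ 3,\ 3,\ 5,\ 5, $$
and their mean is $2$. In the matrix $\Delta$ the entry $q^2$ occurs exactly four times, in the following positions.
$$
\begin{array}{|c|c|c|}\hline
\text{column }\mm&\text{row }\la&\mm^\sharp=\la'\\ \hline
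((3),\vr)&((1^2),(1))&((1),(2))\\
((1),(2))&(\vr,(1^3))&((3),\vr)\\
(\vr,(3))&(\vr,(2,1))&((2,1),\vr)\\
((2,1),\vr)&((1^3),\vr)&(\vr,(3))\\ \hline
\end{array}
$$
The other four columns have degree at most $1$, in agreement with Theorem \ref{t:DEG}.}
\finex\end{example}

\end{document}
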